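\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qb}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}_q}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Rectangular order ideals in the $k$-Young lattice]
{Unimodality and the Sperner property for rectangular order ideals in the $k$-Young lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapointe and Morse conjectured that the order ideal $L^k(m,n)$ generated by a rectangle in the $k$-Young lattice is rank-unimodal whenever $k+1$ and $m$ are coprime. We prove this, and show that the ideal is also strongly Sperner. Coprimality is necessary once $n\geq 2(k-m+1)$. They further conjectured that the difference of the rank-generating functions of two such ideals is unimodal. We prove this for every prime $m$, and for arbitrary $m$ in certain ranges of the other parameters. We conclude that the limit $n\to\infty$ of their conjecture holds for all $m$. This limit is Armstrong's conjecture that the rational $q$-Catalan numbers increase coefficientwise.
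\end{abstract}

\maketitle

\section{Introduction}

The partitions with at most $n$ parts, none larger than $m$, form an order ideal $L(m,n)$ in Young's lattice. Its rank-generating function is a Gaussian polynomial, whose unimodality was established by Sylvester. Stanley \cite{St} showed that $L(m,n)$ is also strongly Sperner, and Proctor \cite{P1,P2} derived both facts from an action of $\mathfrak{sl}_2$ on the span of the poset.

The $k$-Young lattice is an order on the partitions with parts at most $k$, isomorphic to the weak order on a maximal parabolic quotient of the affine symmetric group $\tilde S_{k+1}$. Lapointe and Morse \cite{LM} studied the order ideal $L^k(m,n)$ generated in this lattice by the rectangle $(m^n)$. Put
$$s=k-m+1\,.$$
They identified $L^k(m,n)$ with the subposet of $L(m,n)$ formed by the partitions with at most $s$ parts smaller than $m$. For $s\leq n$ they found its rank-generating function, which can be written
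\begin{equation}\label{closed}
P_s(q)=\frac{1-q^{m(n-s+1)+s}}{1-q^m}\qb{m+s-1}{m-1}\,.
\end{equation}
Their paper ends with the following conjecture \cite[Conjecture 51]{LM}, whose basic cases for prime $m$ are \cite[Conjecture 48]{LM}:
\begin{equation}\label{conj}
\text{\it if $1\leq r<s\leq n$ and $r,s$ are coprime to $m$, then $P_s(q)-P_r(q)$ is unimodal.}
\end{equation}
Its purpose was to explain the observed unimodality of $L^k(m,n)$ when $\gcd(k+1,m)=1$, which they derived conditionally from the case $r=1$. We know of no earlier proof of these statements.

Here we prove the assertion about the posets unconditionally, in a stronger form and with a converse (Theorems~\ref{peck} and \ref{converse}):
\begin{quote}\it
If $\gcd(k+1,m)=1$, then $L^k(m,n)$ is rank-unimodal and strongly Sperner for all $n$. If $\gcd(k+1,m)>1$, then $L^k(m,n)$ is not rank-unimodal for any $n\geq 2(k-m+1)$.
\end{quote}
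The proof follows Proctor's method, as does the work of Gaetz and Gao \cite{GG} on the weak order of the finite symmetric group. Our operators are a form of Kerov's $\mathfrak{sl}_2$ operators with Jack weights (see \cite{Ok,Pe}), taken at the negative parameter $-s/m$. Jack polynomials at such parameters were studied by Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}. The invariant subspace that we use corresponds to a special case of their differential ideals, although we verify its properties directly.

Since the parameter $-s/m$ varies with $s$, these operators do not compare two different ideals. For this we pass to representations of $SL_2$ in characteristic $m$, and obtain (Theorem~\ref{prime}):
\begin{quote}\it
Conjecture \eqref{conj} holds for every prime $m$.
\end{quote}
In particular, \cite[Conjecture 48]{LM} holds in full.

We finish with arbitrary $m$. As $n\to\infty$, Conjecture \eqref{conj} becomes a statement on the rational $q$-Catalan numbers
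\begin{equation}\label{cat}
C_s(q)=\frac{1-q}{1-q^m}\qb{m+s-1}{m-1}\,,
\end{equation}
which was conjectured independently by Armstrong \cite[Conjecture 1.1]{A} and verified by him for $m\leq 20$. We prove it for all $m$ (Theorem~\ref{mono}):
\begin{quote}\it
If $r<s$ are positive and coprime to $m$, then $C_s(q)-C_r(q)$ has nonnegative coefficients.
\end{quote}
Together with the first result, this gives \eqref{conj} for every $m$ when $n=s$, when $n\geq 2s-2$, or when $s\geq 2r-2$. We do not settle \eqref{conj} for composite $m$ outside these ranges.

\section{Definitions}

Throughout, $m\geq2$, $k\geq m$ and $s=k-m+1$, so that $\gcd(k+1,m)=\gcd(s,m)$. We write $[j]_q=(1-q^j)/(1-q)$, and $e_1,\dots,e_m$ for the standard basis of $\mathbb Z^m$. It will be convenient to work with conjugate partitions.

\begin{definition}
Let $\Lambda_s$ be the set of $\lambda\in\mathbb Z^m$ such that
$$n\geq\lambda_1\geq\cdots\geq\lambda_m\geq0\qquad\text{and}\qquad\lambda_1-\lambda_m\leq s\,,$$
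ordered componentwise and ranked by $|\lambda|=\lambda_1+\cdots+\lambda_m$.
\end{definition}

By \cite[Theorems 27 and 31]{LM}, $L^k(m,n)$ consists of the elements of $L(m,n)$ with at most $s$ nonzero parts smaller than $m$, ordered by inclusion. It is graded of rank $mn$. The conjugate of $\lambda$ has exactly $\lambda_1-\lambda_m$ such parts, so conjugation gives
$$L^k(m,n)\cong\Lambda_s\qquad\text{and}\qquad L(m,n)\cong\Lambda_n\,.$$
An element with $\lambda_1-\lambda_m=j$ is determined by $\lambda_m\in\{0,\dots,n-j\}$ and by the partition $(\lambda_2-\lambda_m,\dots,\lambda_{m-1}-\lambda_m)$, whose parts are at most $j$. Hence, for $s\leq n$,
\begin{equation}\label{layers}
P_s(q)=\sum_{\lambda\in\Lambda_s}q^{|\lambda|}=\sum_{j=0}^s q^j\,[n-j+1]_{q^m}\qb{j+m-2}{m-2}\,.
\end{equation}
For $j\geq2$, the $j$th term is the rank-generating function of the set denoted $\Gamma^{j+m-1}(m,n)$ in \cite{LM}. The closed form \eqref{closed} is \cite[Theorem 39]{LM} with its two terms put over a common denominator.

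A polynomial $\sum f_iq^i$ is {\bf unimodal about} $\rho/2$ if $f_i=f_{\rho-i}$ for all $i$ and $0\leq f_0\leq f_1\leq\cdots\leq f_{\lfloor\rho/2\rfloor}$. Equivalently, it is a nonnegative combination of the polynomials $q^i[\rho-2i+1]_q$ with $0\leq i\leq\rho/2$. Gaussian polynomials have this property, and it is preserved by products. Each term of \eqref{layers} is symmetric about $mn/2$.

A graded poset is {\bf strongly Sperner} if, for each $j$, no union of $j$ antichains is larger than the union of the $j$ largest ranks. It is {\bf Peck} if it is also rank-symmetric and rank-unimodal. We shall use the following criterion.

\begin{proposition}[Proctor \cite{P1}, building on Stanley \cite{St}]\label{criterion}
Let a graded poset of rank $\rho$ index a basis $\{v_\lambda\}$ of a complex vector space. Suppose that $Uv_\lambda$ lies in the span of the $v_\mu$ with $\mu$ covering $\lambda$, that $D$ lowers rank by one, and that $DU-UD$ acts on rank $i$ as the scalar $\rho-2i$. Then the poset is Peck.
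\end{proposition}

\section{Raising and lowering operators}

In this section we assume $\gcd(s,m)=1$. Put $\theta=-s/m$ and $\ell=n+(m-1)\theta$, and attach to each $\lambda\in\mathbb Z^m$ the coordinates
$$x_i=\lambda_i+(m-i)\theta\qquad(1\leq i\leq m)\,.$$
Coprimality is used only through the observation that
\begin{equation}\label{generic}
x_i-x_j=\lambda_i-\lambda_j+(j-i)\theta\notin\mathbb Z\qquad\text{for } i\neq j\,.
\end{equation}
It allows us to define our operators on the whole lattice $\mathbb Z^m$.

\begin{definition}
On the complex vector space with basis $\{v_\lambda:\lambda\in\mathbb Z^m\}$, let
$$Uv_\lambda=\sum_{i=1}^m\alpha_i(\lambda)\,v_{\lambda+e_i}\qquad\text{and}\qquad Dv_\lambda=\sum_{i=1}^m\beta_i(\lambda)\,v_{\lambda-e_i}\,,$$
where
$$\alpha_i(\lambda)=(\ell-x_i)\prod_{j\neq i}\frac{x_i-x_j+\theta}{x_i-x_j}\,,\qquad
\beta_i(\lambda)=x_i\prod_{j\neq i}\frac{x_i-x_j-\theta}{x_i-x_j}\,.$$
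\end{definition}

The products are the Pieri coefficients of Jack polynomials in a suitable normalization, but no property of these polynomials will be needed.

\begin{proposition}\label{commute}
For all $\lambda\in\mathbb Z^m$, we have $(DU-UD)v_\lambda=(mn-2|\lambda|)\,v_\lambda$.
\end{proposition}

\begin{proof}
For $i\neq j$, the coefficient of $v_{\lambda+e_i-e_j}$ in the left hand side is
$$\alpha_i(\lambda)\beta_j(\lambda+e_i)-\beta_j(\lambda)\alpha_i(\lambda-e_j)\,.$$
The two products visibly have the same factors, apart from those involving both $x_i$ and $x_j$. With $y=x_i-x_j$, these contribute $\frac{y+\theta}{y}\cdot\frac{y+1+\theta}{y+1}$ to each product. The coefficient is thus zero.

To find the coefficient of $v_\lambda$, put $\kappa=\theta(1-\theta)\neq0$ and
$$\phi(y)=\frac{(y+\theta)(y+1-\theta)}{y(y+1)}=1+\frac{\kappa}{y(y+1)}\,,\qquad
\Phi(z)=(\ell-z)(z+1)\prod_{j=1}^m\phi(z-x_j)\,.$$
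By \eqref{generic}, the $2m$ points $x_i$ and $x_i-1$ are distinct. The residues of $\phi$ at $0$ and $-1$ are $\kappa$ and $-\kappa$, and therefore
$$\operatorname*{Res}_{z=x_i}\Phi=\kappa\,\alpha_i(\lambda)\beta_i(\lambda+e_i)\,,\qquad
\operatorname*{Res}_{z=x_i-1}\Phi=-\kappa\,\beta_i(\lambda)\alpha_i(\lambda-e_i)\,.$$
The coefficient of $v_\lambda$ is thus $1/\kappa$ times the sum of the residues of $\Phi$. That sum is the coefficient of $z^{-1}$ in the expansion at infinity,
$$\Phi(z)=\bigl(-z^2+(\ell-1)z+\ell\bigr)\Bigl(1+m\kappa z^{-2}+\kappa\sum_j(2x_j-1)z^{-3}+O(z^{-4})\Bigr)\,,$$
namely $\kappa(m\ell-2\sum_jx_j)$. Finally, $m\ell=mn+m(m-1)\theta$ and $2\sum_jx_j=2|\lambda|+m(m-1)\theta$.
\end{proof}

The value of $\theta$ was chosen so that the coefficients vanish along every wall of $\Lambda_s$.

\begin{proposition}\label{stable}
The subspaces $\mathbb C\Lambda_s\subseteq\mathbb C\Lambda_n$, spanned by the corresponding $v_\lambda$, are both stable under $U$ and $D$.
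\end{proposition}

\begin{proof}
Let $\lambda\in\Lambda_n$. If $\lambda+e_i\notin\Lambda_n$, then either $i=1$ and $\lambda_1=n$, or $i>1$ and $\lambda_{i-1}=\lambda_i$. In the first case $\ell-x_1=0$, and in the second $x_i-x_{i-1}+\theta=0$. Thus $\alpha_i(\lambda)=0$. If $\lambda-e_i\notin\Lambda_n$, then either $i=m$ and $x_m=\lambda_m=0$, or $i<m$ and $\lambda_i=\lambda_{i+1}$, in which case $x_i-x_{i+1}-\theta=0$. Thus $\beta_i(\lambda)=0$.

A step from $\lambda\in\Lambda_s$ into $\Lambda_n\setminus\Lambda_s$ requires $\lambda_1-\lambda_m=s$, and it either adds $e_1$ or subtracts $e_m$. For such $\lambda$,
$$x_1-x_m+\theta=s+m\theta=0\,.$$
Up to sign, this is a factor of both $\alpha_1(\lambda)$ and $\beta_m(\lambda)$.
\end{proof}

\section{Unimodality of the order ideals}

We can now prove the statement on $L^k(m,n)$ predicted in \cite{LM}, along with the Sperner property.

\begin{theorem}\label{peck}
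If $\gcd(k+1,m)=1$, then $L^k(m,n)$ is Peck for every $n\geq1$.
\end{theorem}

\begin{proof}
By Propositions~\ref{commute} and \ref{stable}, the restrictions of $U$ and $D$ to $\mathbb C\Lambda_s$ meet the conditions of Proposition~\ref{criterion} with $\rho=mn$.
\end{proof}

The same operators give information on the complement of the ideal in $L(m,n)$.

\begin{corollary}\label{complement}
If $1\leq s\leq n$ and $\gcd(s,m)=1$, then $P_s(q)$ and $P_n(q)-P_s(q)$ are unimodal about $mn/2$.
\end{corollary}

\begin{proof}
The spaces $\mathbb C\Lambda_s$ and $\mathbb C\Lambda_n/\mathbb C\Lambda_s$ are finite-dimensional representations of $\mathfrak{sl}_2$ in which $v_\lambda$ has weight $2|\lambda|-mn$. The weight multiplicities of such a representation are symmetric and unimodal.
\end{proof}

The arithmetic condition in Theorem~\ref{peck} cannot be weakened.

\begin{theorem}\label{converse}
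If $\gcd(k+1,m)>1$ and $n\geq2(k-m+1)$, then $L^k(m,n)$ is not rank-unimodal.
\end{theorem}

\begin{proof}
Let $g=\gcd(s,m)$, and consider the polynomial of degree $(m-1)s$
$$f(q)=\qb{m+s-1}{m-1}=\prod_{j=1}^{m-1}\frac{1-q^{s+j}}{1-q^j}\,.$$
Let $\sigma_i$ be the sum of its coefficients in the degrees congruent to $i$ modulo $m$. Since $s+j\equiv j\pmod g$, each factor of the product has a finite nonzero limit at a primitive $g$th root of unity. Thus $f$ does not vanish there, and the $m$-periodic sequence $(\sigma_i)$ is not constant.

By \eqref{closed}, the coefficient of $q^i$ in $P_s(q)$ is $\sigma_i$ whenever
$$(m-1)s-m<i<m(n-s+1)+s\,.$$
This range contains $m(n-2s+2)+2s-1\geq2m+1$ integers. The first $m$ steps in it include a strict descent, and the next $m$ steps include a strict ascent.
\end{proof}

\begin{example}
The rank sizes of $L^4(3,3)$ are $1,1,2,2,2,2,2,2,1,1$, while those of $L^3(2,4)$ are $1,1,2,1,2,1,2,1,1$.
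\end{example}

\section{Unimodality of differences}

To treat $P_s-P_r$, we would like a representation with character $P_r$ inside one with character $P_s$. When $m=p$ is prime, such a pair exists in characteristic $p$. The factor $[n-j+1]_{q^p}$ in \eqref{layers} is then the character of a Frobenius twist. A character in characteristic $p$ need not be unimodal, so we must also control the structure of the modules.

Let $\Bbbk$ be an algebraically closed field of characteristic $p$, and let $G=SL_2$ over $\Bbbk$. All $G$-modules are rational and finite-dimensional, and characters are evaluated at $\operatorname{diag}(q^{1/2},q^{-1/2})$. The module $\nabla(j)=\Bbbk[x,y]_j$ of binary forms of degree $j\geq0$ has character $q^{-j/2}[j+1]_q$, and it is simple when $j<p$. Call a module {\bf good} if it has a filtration whose quotients are of the form $\nabla(j)$. An extension of good modules is good, and the character of a good module is symmetric and unimodal. We use three standard facts \cite[II.4.16, II.4.17 and II.4.21]{J}:

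\smallskip
\noindent (i) a direct summand of a good module is good;

\noindent (ii) the quotient of a good module by a good submodule is good;

\noindent (iii) the tensor product of two good modules is good.
\smallskip

The span of $x^p$ and $y^p$ is a submodule of $\nabla(p)$. The quotient
$$W=\nabla(p)/\langle x^p,y^p\rangle$$
has the character of the simple module $\nabla(p-2)$, and hence is isomorphic to it.

\begin{proposition}\label{symgood}
The module $\Sym^jW$ is good for all $j\geq0$.
\end{proposition}

\begin{proof}
For $i<p$ the module $\bigwedge^iW$ is a direct summand of $W^{\otimes i}$, and for $i\geq p$ it is zero. It is thus good by (i) and (iii). For $j\geq1$ the Koszul complex
$$0\to\textstyle\bigwedge^jW\to\bigwedge^{j-1}W\otimes\Sym^1W\to\cdots\to W\otimes\Sym^{j-1}W\to\Sym^jW\to0$$
is exact. By induction on $j$ and (iii), every term except possibly the last is good. Applying (ii) repeatedly from the left shows that the last is good as well.
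\end{proof}

Let $R=\Bbbk[x^p,y^p]$, graded so that $x^p$ and $y^p$ have degree one. The inclusion $R\subset\Bbbk[x,y]$ defines a finite $G$-equivariant morphism of projective lines
$$F:\PP=\operatorname{Proj}\Bbbk[x,y]\longrightarrow\PP'=\operatorname{Proj}R\,,\qquad\text{with}\quad F^*\cO_{\PP'}(1)=\cO_\PP(p)\,.$$
The sheaf $\cE=F_*\cO_\PP$ corresponds to the graded $R$-module $\bigoplus_{t\geq0}\Bbbk[x,y]_{pt}$. This module is free, with basis $1$ in degree zero and $x^iy^{p-i}$ $(0<i<p)$ in degree one. We thus have an exact sequence of $G$-equivariant vector bundles
$$0\to\cO_{\PP'}\to\cE\to W\otimes\cO_{\PP'}(-1)\to0\,.$$
Multiplication by the section $1$ of $\cE$ then gives, for $j\geq1$, equivariant exact sequences
\begin{equation}\label{filtr}
0\to\Sym^{j-1}\cE\to\Sym^j\cE\to\Sym^jW\otimes\cO_{\PP'}(-j)\to0\,.
\end{equation}

\begin{definition}
For $0\leq s\leq n$, let $N_s$ be the $G$-module $H^0\bigl(\PP',\Sym^s\cE\otimes\cO_{\PP'}(n)\bigr)$.
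\end{definition}

\begin{proposition}\label{nested}
There are inclusions of $G$-modules $N_0\subset N_1\subset\cdots\subset N_n$, and $\ch N_s=q^{-pn/2}P_s(q)$, where $P_s$ is given by \eqref{layers} with $m=p$.
\end{proposition}

\begin{proof}
Twist \eqref{filtr} by $\cO_{\PP'}(n)$. For $j\leq n$ the line bundles $\cO_{\PP'}(n-j)$ have no first cohomology, so the sequences remain exact on global sections. Hence $N_{j-1}\subset N_j$, with quotient $\Sym^jW\otimes R_{n-j}$. This quotient has character
$$q^{-j(p-2)/2}\qb{j+p-2}{p-2}\cdot q^{-p(n-j)/2}[n-j+1]_{q^p}\,,$$
which is $q^{-pn/2}$ times the $j$th term of \eqref{layers}. The module $N_0=R_n$ accounts for the term $j=0$.
\end{proof}

The individual quotients $N_j/N_{j-1}$ are not always good. The congruence condition of Lapointe and Morse appears in the next step, through the familiar splitting of a symmetric power whose degree is invertible.

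\begin{proposition}\label{good}
If $1\leq s\leq n$ and $p\nmid s$, then $N_s$ is good.
\end{proposition}

\begin{proof}
Comultiplication and multiplication are equivariant maps
$$\Sym^s\cE\to\cE\otimes\Sym^{s-1}\cE\to\Sym^s\cE$$
whose composite is multiplication by $s$. Since $s\neq0$ in $\Bbbk$, the module $N_s$ is a direct summand of
$$H^0\bigl(\PP',F_*\cO_\PP\otimes\Sym^{s-1}\cE\otimes\cO_{\PP'}(n)\bigr)\cong H^0\bigl(\PP,F^*(\Sym^{s-1}\cE)\otimes\cO_\PP(pn)\bigr)\,,$$
the isomorphism being the projection formula. Pulling back \eqref{filtr}, we see that the bundle on the right has an equivariant filtration with quotients $\Sym^jW\otimes\cO_\PP(p(n-j))$ for $0\leq j\leq s-1$. These have no first cohomology. The module of global sections is therefore filtered by the modules
$$\Sym^jW\otimes\nabla\bigl(p(n-j)\bigr)\,,$$
which are good by Proposition~\ref{symgood} and (iii). The claim follows from (i).
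\end{proof}

\begin{theorem}\label{prime}
Let $m$ be prime, and let $1\leq r<s\leq n$ with $m\nmid r$ and $m\nmid s$. Then $P_s(q)-P_r(q)$ is unimodal about $mn/2$.
\end{theorem}

\begin{proof}
Take $p=m$. By Propositions~\ref{nested} and \ref{good}, $N_r$ is a good submodule of the good module $N_s$. By (ii) the quotient $N_s/N_r$ is good, and its character is $q^{-mn/2}(P_s-P_r)$.
\end{proof}

In the original notation, this proves both parts of \cite[Conjecture 48]{LM}.

\begin{corollary}
Let $m<k$ be prime, and put
$$u^k(q)=q^{k-m+1}\,\frac{1-q^{m(n-k+m)}}{1-q^m}\qb{k-1}{m-2}\,.$$
If $k\not\equiv-1,0\pmod m$ and $n\geq k-m+1$, then $u^k(q)$ is unimodal. If $k\equiv-1\pmod m$ and $n>k-m+1$, then $u^k(q)+u^{k+1}(q)$ is unimodal.
\end{corollary}

\begin{proof}
By \eqref{layers}, we have $u^k=P_s-P_{s-1}$ and $u^k+u^{k+1}=P_{s+1}-P_{s-1}$. In the first case $m$ divides neither $s$ nor $s-1$, and in the second it divides $s$. Theorem~\ref{prime} applies in both.
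\end{proof}

\begin{example}
Let $m=3$ and $n=5$. In degrees $3$ through $12$, the coefficients of $P_3-P_2$ are $1,1,1,2,1,1,2,1,1,1$, and those of $P_4-P_2$ are $1,2,2,3,3,3,3,2,2,1$.
\end{example}

\section{Sieved sums and rational $q$-Catalan numbers}

We return to arbitrary $m$. Letting $n\to\infty$ in \eqref{closed} turns $P_s-P_r$ into the series $(C_s-C_r)/(1-q)$, whose coefficients are sieved sums of $q$-binomial coefficients. Conjecture \eqref{conj} predicts that these sums increase weakly, which is the step used in \cite[Section 8]{LM} to derive sieving identities. Equivalently, it predicts that $C_s-C_r$ has nonnegative coefficients.

For a partition $\mu=(\mu_1\geq\cdots\geq\mu_m\geq0)$, let $m_a$ be the number of its entries equal to $a\geq0$, and put
$$b(\mu)=\sum_i(i-1)\mu_i\,,\qquad M_\mu(q)=\frac{[m]_q!}{\prod_{a\geq0}[m_a]_q!}\,,\qquad K_\mu(q)=\frac{M_\mu(q)}{[m]_q}\,.$$
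The Hall--Littlewood polynomials, written here $\mathsf P_\mu$, satisfy
$$h_s=\sum_{|\mu|=s}q^{b(\mu)}\mathsf P_\mu(\,\cdot\,;q)\qquad\text{and}\qquad\mathsf P_\mu(1,q,\dots,q^{m-1};q)=q^{b(\mu)}M_\mu(q)$$
by \cite[III.4, Example 1 and III.2, Example 1]{M}, where $h_s$ is the complete symmetric polynomial in $m$ variables. Since $h_s(1,q,\dots,q^{m-1})=[m]_q\,C_s(q)$, we obtain
\begin{equation}\label{kreweras}
C_s(q)=\sum_{|\mu|=s}q^{2b(\mu)}K_\mu(q)\,.
\end{equation}
Up to the substitution $q\mapsto1/q$ and normalization, this is the decomposition into $q$-Kreweras numbers of Reiner and Sommers \cite{RS}. The positivity of its terms is also known. We recall the argument, which rests on a division lemma of Reiner, Stanton and White \cite[Proposition 10.1]{RSW} (see also \cite[Lemma 3]{Pr}).

\begin{proposition}\label{kpos}
If $\gcd(|\mu|,m)=1$, then $K_\mu(q)$ is a polynomial with nonnegative coefficients.
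\end{proposition}

\begin{proof}
Let $e>1$ divide $m$. At a primitive $e$th root of unity, $M_\mu$ vanishes to order $m/e-\sum_a\lfloor m_a/e\rfloor$. This is positive unless $e$ divides every $m_a$, in which case $e$ would divide $|\mu|=\sum_aa\,m_a$. Hence $K_\mu$ is a polynomial.

Being a product of Gaussian polynomials, $M_\mu$ is unimodal about $\rho/2$, where $\rho=\deg M_\mu$. The coefficients of $(1-q)M_\mu$ in degrees at most $\rho/2$ are thus nonnegative, and the same is true of $K_\mu=(1-q)M_\mu\,(1+q^m+q^{2m}+\cdots)$. As $K_\mu$ is symmetric of degree less than $\rho$, all its coefficients are nonnegative.
\end{proof}

The useful feature of \eqref{kreweras} is that $b(\mu)$ does not depend on the first row of $\mu$. This yields Armstrong's conjecture.

\begin{theorem}\label{mono}
If $1\leq r<s$ are coprime to $m$, then $C_s(q)-C_r(q)$ has nonnegative coefficients.
\end{theorem}

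\begin{proof}
For $|\mu|=r$, let $\mu^+=\mu+(s-r)e_1$, and let $t(\mu)$ be the multiplicity of the largest entry of $\mu$. Passing to $\mu^+$ replaces this multiplicity by the two multiplicities $1$ and $t(\mu)-1$. Therefore
$$b(\mu^+)=b(\mu)\qquad\text{and}\qquad K_{\mu^+}=[t(\mu)]_q\,K_\mu\,.$$
The map $\mu\mapsto\mu^+$ is a bijection onto the partitions $\nu$ of $s$ with $\nu_1-\nu_2\geq s-r$. Thus \eqref{kreweras} gives
$$C_s-C_r=\sum_{|\mu|=r}q^{2b(\mu)}\bigl([t(\mu)]_q-1\bigr)K_\mu\;+\sum_{\substack{|\nu|=s\\ \nu_1-\nu_2<s-r}}q^{2b(\nu)}K_\nu\,,$$
and every term has nonnegative coefficients by Proposition~\ref{kpos}.
\end{proof}

We can now return to finite $n$.

\begin{corollary}\label{ranges}
Let $m\geq2$ be arbitrary, and let $1\leq r<s\leq n$ with $r,s$ coprime to $m$. Then $P_s(q)-P_r(q)$ is unimodal about $mn/2$ in each of the cases
$$\text{\rm(a)}\ \ n=s\,,\qquad\text{\rm(b)}\ \ n\geq2s-2\,,\qquad\text{\rm(c)}\ \ s\geq2r-2\,.$$
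\end{corollary}

\begin{proof}
Case (a) is Corollary~\ref{complement}, applied to $r$. For the others, note that $C_s$ is a symmetric polynomial of degree $\delta_s=(m-1)(s-1)$, so that \eqref{closed} reads
\begin{equation}\label{diff}
(1-q)P_s(q)=C_s(q)-q^{mn+1}C_s(1/q)\,.
\end{equation}
Write $C_s=\sum c_iq^i$ and $C_s-C_r=\sum d_iq^i$. These coefficients do not depend on $n$, and $d_i=c_i$ for $i>\delta_r$. By \eqref{diff}, we must show that
\begin{equation}\label{goal}
d_i\geq d_{mn+1-i}\qquad\text{for } 0\leq i\leq mn/2\,.
\end{equation}

In case (b) we have $mn+1-i>mn/2\geq\delta_s$. The right hand side of \eqref{goal} is then zero, and Theorem~\ref{mono} applies.

In case (c) we have $\delta_r\leq ms/2$, and we use induction on $n$, starting from (a). Let $n>s$. If $i>\delta_r$, then \eqref{goal} says that $c_i\geq c_{mn+1-i}$, which follows from \eqref{diff} and the unimodality of $P_s$. If $i\leq\delta_r$, then $i\leq m(n-1)/2$, and the induction hypothesis gives $d_i\geq d_j$ for $j=m(n-1)+1-i$. Since $j>ms/2\geq\delta_r$, the difference $d_{j+m}-d_j=c_{j+m}-c_j$ is the coefficient of $q^{j+m}$ in
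$$(1-q^m)\,C_s(q)=(1-q)\qb{m+s-1}{m-1}\,.$$
This coefficient is at most zero, because the Gaussian polynomial is unimodal about $(m-1)s/2<j$. Hence $d_i\geq d_j\geq d_{j+m}=d_{mn+1-i}$.
\end{proof}

\begin{remark}
Theorem~\ref{prime} and Corollary~\ref{ranges} leave Conjecture \eqref{conj} undecided only when $m$ is composite and
$$r<s<2r-2\,,\qquad s<n<2s-2\,.$$
The proof of Theorem~\ref{prime} does not extend as it stands. It needs the span of $x^m$ and $y^m$ to be $G$-stable, which forces $m$ to be a power of the characteristic, and Proposition~\ref{symgood} uses $\dim W<p$.
\end{remark}

\end{document}
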